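\documentclass{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{assnot}[thm]{Assumption / Notation}
\numberwithin{equation}{thm}

\newcommand\sA{{\mathcal A}}
\newcommand\sE{{\mathcal E}}
\newcommand\sI{{\mathcal I}}
\newcommand\sO{{\mathcal O}}
\newcommand\sV{{\mathcal V}}
\newcommand\sW{{\mathcal W}}
\newcommand\bP{{\mathbb P}}
\newcommand\ramification{{\mathfrak R}}

\title{Ampleness of the vector bundle of a Galois covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A theorem of Aprodu, Kebekus and Peternell says that the vector
  bundle of a Galois covering of complex projective manifolds is
  ample, provided that the components of the ramification divisor are
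  ample and that the covering has no \'etale factor. We give a short
  proof, based on the observation that the images of all ample bundles
  in the pulled-back bundle span a subsheaf which descends to the
  base. The same argument gives nefness when the components are nef,
  whether or not the ramification divisor is reduced.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem about a finite covering $f: X \to Y$ of complex
projective manifolds is to decide whether the vector bundle
$$
\sE_f := \bigl(f_*\sO_X/\sO_Y\bigr)^*
$$
is ample. Lazarsfeld \cite{Laz80} showed that it always is if $Y =
\bP_n$; see \cite{DF26} for the extension to rational homogeneous
manifolds of Picard number one. For curves, ampleness holds exactly
when $f$ does not factor through a non-trivial \'etale covering of
$Y$, \cite[Thm.~2.1]{PS00}. In higher dimension it can fail even for
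coverings between Fano manifolds of Picard number one,
\cite[Example~2.1]{PS04}.

\subsection{Galois coverings}

The subject of this note is the general criterion that Aprodu, Kebekus
and Peternell gave in their work on endomorphisms.

\begin{thm}[\protect{\cite[Thm.~1.1 = Thm.~6.7]{AKP07}}]\label{thm:main}
  Suppose that $f: X \to Y$ is a Galois covering of projective
  manifolds, and that every irreducible component of its ramification
  divisor is ample. Then $\sE_f$ is ample, unless $f$ factors through
  an \'etale covering of $Y$ of degree at least two.
\end{thm}

We prove a slightly stronger statement, Theorem~\ref{thm:general}. Let
$\sA \subset f^*\sE_f$ be the largest subsheaf that is a quotient of
an ample vector bundle. One short exact sequence shows that $\sA$ is
closed under divided differences along the ramification divisor. By
averaging, $\sA$ is then generated by sections pulled back from $Y$.
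Since $\sA$ also contains the tautological section of $f^*\sE_f$, it
must be the whole bundle. Apart from the formal properties of ample
bundles, the only theorem we quote is purity of the branch locus.

\subsection{Relation to earlier work}

The only earlier argument known to us in dimension greater than one is
that of \cite[Sect.~6]{AKP07}. It decomposes $X \times_Y X$ into
graphs, determines when this space is connected, and removes the
graphs one at a time in a Mayer--Vietoris induction. A second
induction, on the dimension, is used to keep the partial unions flat.
The proof below needs neither the fibered product nor these two
inductions. It is also unaffected by fixed loci of codimension two or
more, which cause a gap in the inductive argument,
cf.~Example~\ref{ex:squares}.

Several ingredients have precedents. Peternell and Sommese use the
maximal ample subbundle of $\sE_f$ for coverings of curves,
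\cite[Lem.~2.3]{PS00}. Sequence~\eqref{eq:extension} is a version, for
two components and with coefficients in a bundle, of the extension in
\cite[proof of Thm.~6.4]{AKP07}. It is also a geometric form of the
divided differences of \cite{BGG73, Dem73} and of the elementary
bimodules of \cite{Soe92}. The combination of reflections and
averaging in Step~2 goes back to Chevalley \cite{Che55}, and criteria
that test descent on reflections are found in \cite{Lon17, Gan22}.
Differences of values on adjacent sheets, as in Step~3, are used for
curves in \cite[Prop.~3.5]{BP21}. What we add is the descent of $\sA$
and its use together with the tautological section.

\section{Notation and general facts}

We work with algebraic varieties over $\mathbb C$. The following
notation is kept throughout.

\begin{assnot}\label{ass:galois}
  Let $f: X \to Y = X/G$ be a Galois covering of connected projective
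  manifolds, with group $G$ of order $d$ and ramification divisor
  $\ramification \subset X$. Write $\sE := \sE_f$. The stabilizer of a
  point $x \in X$ is denoted by $G_x$. For a prime divisor $D \subset
  X$, set
  $$
  G_D := \{ s \in G \,|\, s(x) = x \text{ for all } x \in D \}.
  $$
  The order of $G_D$ is the ramification index of $f$ along $D$, so
  that $G_D$ is non-trivial precisely for the components of
  $\ramification$.
\end{assnot}

\begin{fact}[\protect{\cite[Sects.~6.1, 6.2]{Laz04}}]\label{fact:ample}
  On a projective manifold, ampleness of vector bundles is preserved
  by direct sums, extensions, locally free quotients, and twists with
  nef line bundles. A bundle is ample if and only if its pull-back
  under a given finite surjective morphism is ample. The same
  statements hold for nef bundles.
\end{fact}

\begin{fact}[\protect{Purity, \cite[Tag 0BMB]{Stacks}}]\label{fact:purity}
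  A finite surjective morphism from a normal variety to a smooth
  variety is \'etale at a point $z$ if it is \'etale at the general
  point of every prime divisor through $z$.
\end{fact}

Purity enters through two well-known consequences, whose proof we
recall.

\begin{lem}\label{lem:generation}
  Under Assumption~\ref{ass:galois}, the following holds.
  \begin{enumerate}
  \item For every $x \in X$, the groups $G_D$ with $x \in D$ generate
    $G_x$.
  \item If $f$ does not factor through a non-trivial \'etale covering
    of $Y$, then the groups $G_D$ generate $G$.
  \end{enumerate}
\end{lem}

\begin{proof}
  In either case, let $H$ be the subgroup generated by the groups in
  question. The quotient $X/H$ is normal. If $G_D \subset H$, then $X
  \to X/H$ and $f$ have the same ramification index along $D$, so $h:
  X/H \to Y$ is \'etale at the general point of the image of $D$.

  In case (2), Fact~\ref{fact:purity} shows that $h$ is \'etale, hence
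  $H = G$. In case (1), the group $H$ fixes $x$, so $x$ is the only
  point over its image $z \in X/H$. Every prime divisor through $z$ is
  therefore the image of one through $x$, and $h$ is \'etale at $z$.
  Thus $X \to X/H$ and $f$ have the same local degree at $x$, that is,
  $|H| = |G_x|$.
\end{proof}

\section{Positivity of the associated bundle}

\subsection{Statement of result}

By Lemma~\ref{lem:generation}(2), Theorem~\ref{thm:main} is a special
case of the first part of the next theorem. The second part is stated
in \cite[Prop.~6.10]{AKP07} for reduced $\ramification$.

\begin{thm}\label{thm:general}
  Under Assumption~\ref{ass:galois}, suppose that every irreducible
  component of $\ramification$ is nef.
  \begin{enumerate}
  \item If the groups $G_D$, for $D$ an ample component of
    $\ramification$, generate $G$, then $\sE$ is ample.
  \item In any case, $\sE$ is nef.
  \end{enumerate}
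\end{thm}

\subsection{Proof of Theorem~\ref*{thm:general}}

We prove (1) first. The change needed for (2) is explained at the end.

\subsubsection*{Step 0: The sheaf $\sA$}

Let $\sA \subset f^*\sE$ be the sum of the images of all morphisms
from ample vector bundles on $X$ to $f^*\sE$; the zero bundle counts
as ample. Since $X$ is Noetherian, finitely many morphisms suffice.
Taking their direct sum, we find an ample vector bundle $\sV$ and a
morphism
$$
\alpha: \sV \to f^*\sE \quad \text{with image } \sA.
$$
The sheaf $\sA$ is not assumed to be saturated or locally free.

For $g \in G$ we have $g^*f^*\sE = f^*\sE$, so $G$ acts by pull-back
on the sections of $f^*\sE$ over invariant open sets. This action
preserves $\sA$, because $g^*\alpha: g^*\sV \to f^*\sE$ is again a
morphism from an ample bundle.

In the sequel, $Y^\circ \subset Y$ is an arbitrary affine open set.
Its preimage $X^\circ := f^{-1}(Y^\circ)$ is affine and $G$-invariant.

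\subsubsection*{Step 1: Divided differences}

If $s \in G_D$ and $a$ is a section of $\sA$, then $a - s^*a$ vanishes
along $D$ as a section of $f^*\sE$. The main point of the proof is
that we remain in $\sA$ after dividing by an equation of $D$.

\begin{lem}\label{lem:difference}
  Let $D$ be a component of $\ramification$, with ideal sheaf $\sI_D$,
  and let $s \in G_D$. For every $a \in \sA(X^\circ)$, the difference
  $a - s^*a$ is a section of $\sI_D \cdot \sA$.
\end{lem}

\begin{proof}
  As $s$ is the identity on $D$, we have $(s^*\sV)|_D = \sV|_D$ and
  $(s^*\alpha)|_D = \alpha|_D$. Set
  $$
  \sW := \bigl\{ (u,v) \in \sV \oplus s^*\sV \,\bigm|\, u|_D = v|_D \bigr\}.
  $$
  The second projection $\sW \to s^*\sV$ is surjective, with kernel
  $\sV(-D)$. Twisting with $\sO_X(D)$ gives
  \begin{equation}\label{eq:extension}
    0 \to \sV \to \sW(D) \to (s^*\sV)(D) \to 0.
  \end{equation}
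  Since $D$ is nef, $\sW(D)$ is an ample vector bundle by
  Fact~\ref{fact:ample}. The morphism
  $$
  \beta: \sW \to f^*\sE, \qquad (u,v) \mapsto \alpha(u) - (s^*\alpha)(v)
  $$
  takes values in $(f^*\sE)(-D)$, and therefore defines a morphism
  $\sW(D) \to f^*\sE$. By definition of $\sA$, the image of the latter
  lies in $\sA$. In other words, $\beta(\sW) \subset \sI_D \cdot \sA$.

  As $X^\circ$ is affine, we can write $a = \alpha(u)$ with $u \in
  \sV(X^\circ)$. Then $(u, s^*u)$ is a section of $\sW$, and $\beta(u,
  s^*u) = a - s^*a$.
\end{proof}

\subsubsection*{Step 2: Descent}

\begin{lem}\label{lem:descent}
  The $\sO_X(X^\circ)$-module $\sA(X^\circ)$ is generated by elements
  of the form $f^*\lambda$, with $\lambda \in \sE(Y^\circ)$.
\end{lem}

\begin{proof}
  Since $\sE$ is locally free and $Y = X/G$, the invariant sections of
  $f^*\sE$ are the pull-backs of sections of $\sE$. By Nakayama's
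  lemma, it thus suffices to show that the invariant elements of
  $\sA(X^\circ)$ span $\sA_x/\mathfrak m_x\sA_x$ for each point $x \in
  X^\circ$.

  If $x \in D$, then $G_D$ acts trivially on this vector space, by
  Lemma~\ref{lem:difference}. By Lemma~\ref{lem:generation}(1), so
  does $G_x$. Choose a function $\varphi \in \sO_X(X^\circ)$ with
  value $1$ at $x$ and value $0$ at the other points of the orbit of
  $x$. For any $a \in \sA(X^\circ)$, we obtain
  $$
  \sum_{g \in G} g^*(\varphi a) \equiv \sum_{g \in G_x} g^*a \equiv
  |G_x| \cdot a \pmod{\mathfrak m_x \sA_x}.
  $$
  The left hand side is an invariant element of $\sA(X^\circ)$, and
  the claim follows.
\end{proof}

\subsubsection*{Step 3: The tautological section}

The projection formula gives
$$
f_*f^*\sE = \sE \otimes f_*\sO_X = \mathcal{H}om_{\sO_Y}\bigl(
f_*\sO_X/\sO_Y,\, f_*\sO_X \bigr).
$$
We may thus view sections of $f^*\sE$ as $\sO_Y$-linear operators on
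$f_*\sO_X$ that vanish on $\sO_Y$, with $G$ and the functions on $X$
acting on the values. Define $\tau \in H^0(X, f^*\sE)$ by
$$
\tau(\varphi) := \varphi - \frac{1}{d} \sum_{g \in G} g^*\varphi.
$$

\begin{lem}\label{lem:tau}
  Under the assumption of Theorem~\ref{thm:general}(1), $\tau$ is a
  section of $\sA$.
\end{lem}

\begin{proof}
  Let $D$ be an ample component of $\ramification$ and $s \in G_D$.
  The section $\tau - s^*\tau$ is the operator $\varphi \mapsto
  \varphi - s^*\varphi$, so it vanishes along $D$. It therefore lies
  in the image of a morphism $\sO_X(D) \to f^*\sE$, hence in $\sA$.
  Since these elements $s$ generate $G$, the class $\bar\tau \in
  H^0(X, f^*\sE/\sA)$ is $G$-invariant. But $\sum_{g \in G} g^*\tau =
  0$, so that $d \cdot \bar\tau = 0$.
\end{proof}

\subsubsection*{Step 4: End of proof}

By Lemmas~\ref{lem:descent} and \ref{lem:tau}, we can write
$$
\tau|_{X^\circ} = \sum_i b_i \cdot f^*\lambda_i, \quad \text{that is,}
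\quad \tau(\varphi) = \sum_i \lambda_i(\varphi) \cdot b_i,
$$
where $b_i \in \sO_X(X^\circ)$, $\lambda_i \in \sE(Y^\circ)$ and
$f^*\lambda_i \in \sA(X^\circ)$. Now take any $\lambda \in
\sE(Y^\circ)$. This is an $\sO_Y(Y^\circ)$-linear form on
$\sO_X(X^\circ)$ that vanishes on invariant functions. Since $\varphi
- \tau(\varphi)$ is invariant,
$$
\lambda(\varphi) = \lambda\bigl(\tau(\varphi)\bigr) = \sum_i
\lambda(b_i) \cdot \lambda_i(\varphi) \quad \text{for all } \varphi
\in \sO_X(X^\circ).
$$
Thus $\lambda$ is an $\sO_Y(Y^\circ)$-linear combination of the
$\lambda_i$, and $f^*\lambda \in \sA(X^\circ)$. It follows that $\sA =
f^*\sE$. So $f^*\sE$ is a quotient of the ample bundle $\sV$, and
$\sE$ is ample by Fact~\ref{fact:ample}. This proves (1).

For (2), define $\sA$ using nef bundles in place of ample ones.
Steps~0--2 and the argument just given use only
Fact~\ref{fact:ample} about the class of bundles considered, and apply
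unchanged. Lemma~\ref{lem:tau} is no longer needed: the bundle $\sO_X$
is nef, so $\sA$ contains every global section of $f^*\sE$, and in
particular $\tau$. \qed

\subsection{Comparison with the fibered product}

We close with an example, not used above, which shows why we avoid
partial unions of components of $X \times_Y X$. It refers to the
preprint \cite{AKP07}; we have not compared the journal version.

\begin{ex}\label{ex:squares}
  Let $X = Y = \bP_2$ and $f[x:y:z] = [x^2:y^2:z^2]$. The assumptions
  of Theorem~\ref{thm:main} hold, with $G = (\mathbb Z/2)^2$. The
  product $X \times_Y X$ is reduced, flat over $X$, and consists of
  the four graphs of the elements of $G$. Each non-trivial element
  fixes a line and an isolated point. Hence no two graphs meet in a
  divisor, as \cite[Thm.~6.4]{AKP07} would require.

  Near their isolated intersection point, two graphs are given in
  suitable coordinates $(v,w) \in \mathbb C^2 \times \mathbb C^2$ by
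  $w = v$ and $w = -v$. The ideal of their union is generated by the
  products $(w_i - v_i)(w_j + v_j)$, so its fiber over $v = 0$ has
  length three, while the general fiber has length two. In whichever
  order the graphs are removed, flatness is therefore lost, contrary
  to \cite[Lem.~6.3]{AKP07}.

  In Lemma~\ref{lem:difference}, the bundles $\sV$ and $s^*\sV$ are
  glued only along the divisor $D$. For this reason $\sW$ is locally
  free, whatever other fixed points $s$ may have.
\end{ex}

\begin{thebibliography}{BGG73}

\bibitem[AKP07]{AKP07} M.~Aprodu, S.~Kebekus and T.~Peternell,
  \emph{Endomorphisms of projective varieties}, arXiv:0705.4602.
  Journal version: \emph{Galois coverings and endomorphisms of
    projective varieties}, Math. Z. \textbf{260} (2008), 431--449.
  Numbers refer to the preprint.

\bibitem[BGG73]{BGG73} I.~N.~Bernstein, I.~M.~Gelfand and
  S.~I.~Gelfand, \emph{Schubert cells and cohomology of the spaces
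    $G/P$}, Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem[BP21]{BP21} I.~Biswas and A.~J.~Parameswaran, \emph{Ramified
    covering maps and stability of pulled back bundles},
  arXiv:2102.08744.

\bibitem[Che55]{Che55} C.~Chevalley, \emph{Invariants of finite groups
    generated by reflections}, Amer. J. Math. \textbf{77} (1955),
  778--782.

\bibitem[Dem73]{Dem73} M.~Demazure, \emph{Invariants sym\'etriques
    entiers des groupes de Weyl et torsion}, Invent. Math. \textbf{21}
  (1973), 287--301.

\bibitem[DF26]{DF26} R.~Du and X.~Fang, \emph{Debarre's ampleness
    conjecture for rational homogeneous spaces}, arXiv:2612.41786.

\bibitem[Gan22]{Gan22} T.~Gannon, \emph{The coarse quotient for affine
    Weyl groups and pseudo-reflection groups}, arXiv:2206.00175.

\bibitem[Laz80]{Laz80} R.~Lazarsfeld, \emph{A Barth-type theorem for
    branched coverings of projective space}, Math. Ann. \textbf{249}
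  (1980), 153--162.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic
    geometry II}, Springer, Berlin, 2004.

\bibitem[Lon17]{Lon17} G.~Lonergan, \emph{A remark on descent for
    Coxeter groups}, arXiv:1707.01156.

\bibitem[PS00]{PS00} T.~Peternell and A.~J.~Sommese, \emph{Ample vector
    bundles and branched coverings}, Comm. Algebra \textbf{28} (2000),
  5573--5599; arXiv:math/9907081.

\bibitem[PS04]{PS04} T.~Peternell and A.~J.~Sommese, \emph{Ample vector
    bundles and branched coverings, II}, The Fano Conference, Univ.
  Torino, 2004; arXiv:math/0211220.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks
    Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
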